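# An Exact Second Law for Dynamical Black Holes in 2+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We rewrite the null-null field equation of topologically massive gravity, without approximation, as a second-order equation for an entropy density along each generator of a null surface. For the sign of the action originally chosen by Deser, Jackiw and Templeton, it implies a second law on every smooth horizon that settles down, for any matter obeying the null energy condition. No symmetry is assumed, and there is no expansion in the amplitude or in the Chern–Simons coupling. For the opposite sign we prove that, away from the chiral point, no local entropy with the correct value on BTZ black holes obeys a second law. As an application we derive the monotonicity of the entropy that Flory and Sachs observed numerically on an exact family of dynamical black holes, including its reversal at vanishing mass parameter.

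## 1 Introduction

Outside Einstein gravity, the second law of black hole mechanics is known almost only in perturbation theory. A natural place to look for more is *topologically massive gravity* (TMG) [1]. It has a propagating graviton, contains the BTZ black holes [2], and admits an exact family of non-stationary solutions [3].

Flory and Sachs [4] determined the horizons of this family and used it to test two definitions of dynamical entropy: that of Iyer and Wald [5] in TMG, and that of Hayward [6] in new massive gravity. Both appeared to violate the second law. In TMG they found numerically that the entropy grows when the mass parameter $\mu$ is positive and falls when it is negative. They left open whether the definition of entropy or the theory is responsible.

Existing general results do not decide this. An exact second law is known for $f(R)$ gravity, which is conformal to Einstein gravity with a scalar field [7]. For general Lagrangians, Wall proved a second law at linear order around a stationary black hole [8]. This was extended to quadratic order [9] and to all orders in the amplitude [10], in both cases only up to the error terms of an effective field theory. The entropy of Hollands, Wald and Zhang [11] and its recent extension [12] are also perturbative.

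The closest result for TMG is due to Deo, Dhivakar and Kundu [13]. They proved the linearized law, and argued for the quadratic law with the Chern–Simons term treated as a small correction. The exact TMG equations on a null surface were obtained by Adami et al. [14]. They have been used to study charges and the zeroth and first laws [14, 15, 16], but to our knowledge no second law has been derived from them.

In this article we show that the answer is fixed by the overall sign $\sigma$ of the gravitational action.

* For $\sigma=-1$, the usual entropy of TMG obeys an exact second law, generator by generator and between arbitrary cuts of the horizon (Theorem 1).
* For $\sigma=+1$, the sign used for TMG in [4], this entropy never increases on a vacuum horizon that settles down. No other local entropy can repair the second law (Theorem 2).

Section 2 derives the basic identity and section 3 turns it into a second law. Section 4 treats the black holes of [3, 4], section 5 proves the no-go theorem, and section 6 concludes. Appendix A contains the circularly symmetric field equations. The signature is $(-++)$ and $\mu\neq0$ throughout.

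## 2 Null Surfaces in TMG

### 2.1 The field equations

With $\sigma=\pm1$ and $G_N>0$, the field equations are

$$
\sigma\Big(G_{\alpha\beta}+\Lambda g_{\alpha\beta}+\frac1\mu C_{\alpha\beta}\Big)=8\pi G_N T_{\alpha\beta},\qquad 
C_{\alpha\beta}=\epsilon_\alpha{}^{\gamma\delta}\nabla_\gamma P_{\delta\beta},
\tag{1}
$$

where $P_{\alpha\beta}=R_{\alpha\beta}-\frac14Rg_{\alpha\beta}$ is the Schouten tensor. The choice $\sigma=-1$ gives the graviton positive energy in flat space [1]. The choice $\sigma=+1$ gives the non-rotating BTZ black hole positive mass. In sections 2 and 3, $\Lambda$ is arbitrary.

### 2.2 Horizon geometry

Let $\mathcal N$ be a smooth null surface whose generators are labelled by $\phi\sim\phi+2\pi$. Let $v$ be an affine parameter increasing to the future, and let a prime denote $\partial_v$. We write

$$
k=\partial_v,\qquad \partial_\phi=r\,m,\qquad m\cdot m=1,\qquad r>0 .
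$$

The frame is completed by the null vector $l$ with $l\cdot k=-1$ and $l\cdot m=0$. The direction of $\phi$ is chosen so that $\epsilon(k,l,m)=+1$. The *expansion* and the *twist* are

$$
\theta=r'/r,\qquad a=-\,l\cdot\nabla_\phi k .
$$

All these quantities may depend on both $v$ and $\phi$. Since $k$ is null and commutes with $\partial_\phi$,

$$
\nabla_\phi k=\nabla_k\partial_\phi=a\,k+r'm,\qquad \nabla_k m=\frac ar\,k .
\tag{2}
$$

Together with $\nabla_kk=0$, this gives

$$
R(k,\partial_\phi)k=\nabla_k\nabla_\phi k=(a'+\theta a)\,k+r''m .
$$

In three dimensions the Weyl tensor vanishes, so the same vector equals $P_{k\phi}\,k-P_{kk}\,\partial_\phi$. Comparing the two expressions yields the Raychaudhuri and Damour equations

$$
P_{kk}=R_{kk}=-\frac{r''}{r}=-\theta'-\theta^2,\qquad P_{k\phi}=a'+\theta a .
\tag{3}
$$

### 2.3 The entropy density

A *cut* $\mathcal C$ of $\mathcal N$ is a smooth graph $v=v_{\mathcal C}(\phi)$.

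**Definition** [17, 18, 19]: The entropy of a cut is

$$
\mathcal S[\mathcal C]=\frac{\sigma}{4G_N}\oint_{\mathcal C}\Big(r+\frac{a_{\mathcal C}}{\mu}\Big)d\phi ,
\tag{4}
$$

where $a_{\mathcal C}$ is the twist computed with the tangent and the second null normal of $\mathcal C$.

Rescaling $k$ changes $a_{\mathcal C}$ by a total derivative, so (4) depends only on the cut. On Killing horizons it is the stationary entropy of TMG. On the circular cuts considered in [4] it is the Iyer–Wald entropy computed there.

The tangent of $\mathcal C$ is $r\,m+(\partial_\phi v_{\mathcal C})\,k$. Equation (2) therefore gives $a_{\mathcal C}=a-\theta\,\partial_\phi v_{\mathcal C}$. The dependence on the slope of the cut can be removed, because

$$
a_{\mathcal C}+\frac{d}{d\phi}\log r\big(v_{\mathcal C}(\phi),\phi\big)=a+\partial_\phi\log r\equiv\beta .
$$

The added term integrates to zero. Hence, for every cut,

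$$
\mathcal S[\mathcal C]=\frac{\sigma}{4G_N}\oint s\big(v_{\mathcal C}(\phi),\phi\big)\,d\phi,\qquad s=r+\frac\beta\mu .
\tag{5}
$$

The combination $s$ also occurs as a charge aspect in [16]. An affine change of $v$ shifts $s$ by a function of $\phi$ alone, which does not affect its evolution along a generator.

### 2.4 The focusing equation

Our orientation gives $k^\alpha\epsilon_{\alpha\gamma\delta}=m_\gamma k_\delta-k_\gamma m_\delta$. Using (2),

$$
-rC_{kk}=(\nabla_kP)(\partial_\phi,k)-(\nabla_\phi P)(k,k)
=P_{k\phi}'+\theta P_{k\phi}+aP_{kk}-\partial_\phi P_{kk},
$$

in agreement with [14, 15]. When (3) is inserted, all terms containing an undifferentiated $a$ cancel. What remains is a total $v$-derivative up to a factor:

$$
-rC_{kk}=a''+2\theta a'+\partial_\phi\theta'+2\theta\,\partial_\phi\theta=\frac1{r^2}\big(r^2\beta'\big)' .
\tag{6}
$$

The Einstein term can be written with the same operator,

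$$
-rR_{kk}=r''=\frac1{r^2}\big(r^2r'\big)'-2r\theta^2 .
\tag{7}
$$

We therefore parametrize each generator by $\lambda$, where $d\lambda=dv/r^2$. Multiplying the $kk$ component of (1) by $-r^5$ and using (6) and (7), we obtain

$$
\boxed{\ \sigma\,\partial_\lambda^2s=-\mathcal E,\qquad \mathcal E=r^5\big(8\pi G_N T_{kk}-2\sigma\theta^2\big).\ }
\tag{8}
$$

This identity holds on every smooth null surface in every solution of (1).

The parameter $\lambda$ is affine for the rescaled metric $r^{-2}g$, in which $\mathcal N$ does not expand. The simplicity of (6) thus reflects the conformal covariance of the Cotton tensor. A conformally rescaled affine parameter is also the key step in [7], although TMG has no Einstein frame.

## 3 The Second Law

### 3.1 Event horizons

Like the proofs in [8, 9, 10, 13], ours needs a condition at late times.

**Definition:** $\mathcal N$ is *relaxing* if $\partial_\lambda s\to0$ at the future end of every generator.

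Explicitly,

$$
\partial_\lambda s=r^2\Big(r\theta+\frac{a'+\partial_\phi\theta}{\mu}\Big).
$$

A horizon is therefore relaxing if $r$ stays bounded while $\theta$, $\partial_\phi\theta$ and $a'$ tend to zero. These conditions are part of the usual assumption that the black hole settles down to a stationary one.

On a relaxing surface, (8) gives $\sigma\partial_\lambda s=\int_\lambda^{\lambda_\infty}\mathcal E\,d\lambda$, where $\lambda_\infty\le\infty$ marks the future end of the generator. We integrate once more and use (5). Whenever $\mathcal E$ has a fixed sign, the two $\lambda$-integrations may be exchanged. This proves our main result.

**Theorem 1.** *Let $\mathcal N$ be a smooth relaxing null surface in a solution of (1). Let $\mathcal C_1,\mathcal C_2$ be any two cuts, located at $\lambda_1(\phi)\le\lambda_2(\phi)$. If $\sigma=-1$ and $T_{kk}\ge0$, then $\sigma s$ is non-decreasing along every generator, and*

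$$
\mathcal S[\mathcal C_2]-\mathcal S[\mathcal C_1]=\frac1{4G_N}\oint d\phi\int_{\lambda_1}^{\lambda_\infty}d\lambda\,\big(\min(\lambda,\lambda_2)-\lambda_1\big)\,\mathcal E\ \ge\ 0 .
\tag{9}
$$

*For disjoint cuts, the difference vanishes if and only if $\theta=T_{kk}=0$ everywhere to the future of $\mathcal C_1$. If instead $\sigma=+1$ and $T_{kk}=0$, the same formula and the same criterion hold, with the inequality reversed.*

For monotonicity the late-time condition can be replaced by a bound. A concave function that is bounded below on a future half-line is non-decreasing. For $\sigma=-1$ and $T_{kk}\geq0$ it is therefore enough that, on each generator, $\lambda_\infty=\infty$ and $\sigma s$ is bounded below. Future completeness alone is not enough, as section 4.3 will show.

### 3.2 A law without a final condition

The late-time condition can be traded for a reference cut, on which we set $\lambda=0$. Following the form of the entropy in [11] (see also [20] for Einstein gravity), define

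$$
\mathcal S_{\rm dyn}[\mathcal C]=\frac{\sigma}{4G_N}\oint_{\mathcal C}(s-\lambda\,\partial_\lambda s)\,d\phi .
$$

By (8), $\sigma\,\partial_\lambda(s-\lambda\partial_\lambda s)=\lambda\mathcal E$. For $\sigma=-1$ and $T_{kk}\ge0$, the quantity $\mathcal S_{\rm dyn}$ is thus non-decreasing to the future of the reference cut, on any smooth null surface.

### 3.3 Trapping horizons

Hayward's approach could not be applied to TMG in [4], because its result depended on the coordinates. Equation (8) suggests an invariant substitute.

In a circularly symmetric spacetime, $s=r+a/\mu$, computed in a rotation-invariant frame, is a scalar on the space of orbits. Replacing $r$ by $s$ in the Kodama vector gives $\epsilon^{ij}\partial_js$. In null coordinates $(u,\lambda)$ on the orbit space, this vector is null on a curve $u(\lambda)$ along which $\partial_\lambda s=0$. Such a curve plays the role of the trapping horizon.

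Assume that $\partial_us/\partial_u\partial_\lambda s>0$ on the curve, as is the case on the future horizon of the BTZ solution (20) below. As in Hayward's area law [21], we differentiate $\partial_\lambda s=0$ along the curve to find $du/d\lambda$. This gives

$$
\frac{d(\sigma s)}{d\lambda}=-\sigma\,\partial_\lambda^2s\;\frac{\partial_us}{\partial_u\partial_\lambda s}.
$$

Where $\partial_\lambda s=0$, the sign of $\partial_\lambda^2s$ does not depend on the parametrization. By (8), the entropy of this horizon is therefore non-decreasing for $\sigma=-1$ and $T_{kk}\ge0$.

## 4 The Second Law Applied to the Dynamical Black Holes

### 4.1 The horizon

For $\Lambda=-1$ and $\mu<1$, the vacuum solutions of [3] take the form [4]

$$
ds^2=\frac1{z^2}\Big(dz^2+dy\,dR+(R+z^{1-\mu})\,dy^2\Big),\qquad y\sim y+2\pi .
\tag{10}
$$

Here $R$ is a coordinate, and the orientation is $\epsilon_{zRy}>0$. The outer event horizon of [4] is the surface $R=h(z)$ determined by

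$$
\frac{dh}{dz}=2w,\qquad w=\sqrt{h+z^{1-\mu}},\qquad h(0)=0 .
$$

Its radius is $r=w/z$, and $z\to0$ is the future. We will not need to solve this equation. It implies

$$
\frac{dw}{dz}=1+p,\qquad p=\frac{(1-\mu)\,z^{-1-\mu}}{2r}>0 .
$$

From $d\sqrt h/dz\ge1$ we get $h\ge z^2$. Since $w$ is increasing, we also have $h\le2zw$. Inserting these bounds into $r^2=h/z^2+z^{-1-\mu}$ gives

$$
\sqrt{1+z^{-1-\mu}}\ \le\ r\ \le\ 1+\sqrt{1+z^{-1-\mu}},\qquad p\le\tfrac12(1-\mu)\,r .
\tag{11}
$$

The null normals of the circles of constant $z$ are

$$
K=\partial_y-w\,\partial_z-2w^2\partial_R,\qquad L=\partial_y+w\,\partial_z-2w^2\partial_R .
$$

The vector $K$ generates the horizon, $K\cdot L=-2r^2$, and $\epsilon(K,L,\partial_y)>0$.

The one-form dual to the Killing vector $\partial_y$ is $\xi=dR/(2z^2)+z^{-2}(R+z^{1-\mu})\,dy$. One finds $d\xi(K,L)=-4r^2p$, so that

$$
a=-\tfrac12\,d\xi(k,l)=p,\qquad s=r+\frac p\mu .
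$$

We use $y$ as a parameter along each generator, following it continuously from $y=0$ at $z=1$. Then

$$
\frac{dz}{dy}=-rz,\quad \frac{dw}{dy}=-w(1+p),\quad \frac{dr}{dy}=r(r-1-p),\quad \frac{dp}{dy}=p(\mu r+1+p).
\tag{12}
$$

The momentum associated with the local Killing vector $e^{-y}\partial_R$ is conserved, so we may take $dy/dv=z^2e^y$. It follows that

$$
\partial_\lambda s=w^2e^y\Big[r(r-1)+\frac{p(1+p)}{\mu}\Big].
\tag{13}
$$

By (12), the $y$-derivative of (13) is $2w^2e^y\,r\,(r-1-p)^2$. This is precisely (8) in vacuum, and it provides an independent check of that identity.

### 4.2 $\mu<0$

For $\mu\le-1$, (11) shows that $r$ and $p$ stay bounded as $z\to0$. Since $r\ge1$, we also have $e^y\le1/z$ for $z\le1$. Hence $\partial_\lambda s=O(z)$.

For $|\mu|<1$, (11) gives $r\sim z^{-(1+\mu)/2}$. The integral $y=\int_z^1dz/(rz)$ then has a finite limit, and

$$
\partial_\lambda s=O(z^2r^4)=O(z^{-2\mu}).
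$$

The horizon is therefore relaxing for every $\mu<0$. This includes the range $-1<\mu<0$, in which its radius diverges.

By (12), $\theta$ can vanish on an interval only if $r$ and $p$ are both constant there, which requires $\mu=-1$. For all other $\mu<0$, Theorem 1 shows that $\mathcal S$ is strictly increasing for $\sigma=-1$ and strictly decreasing for $\sigma=+1$.

### 4.3 $0<\mu<1$

In this range both terms in (13) are positive. So $\mathcal S$ is strictly increasing for $\sigma=+1$ and strictly decreasing for $\sigma=-1$. By (8), $\partial_\lambda s$ is also non-decreasing, so the horizon is not relaxing.

Its generators are nevertheless future complete, because $v=\int_z^1 e^{-y}dz/(wz^2)$ diverges as $z\to0$. Thus the late-time condition of Theorem 1 cannot be replaced by completeness.

For $\sigma=+1$, sections 4.2 and 4.3 prove the monotonicity found numerically in [4]. The reversal at $\mu=0$ occurs exactly where the horizon ceases to be relaxing.

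## 5 A No-Go Theorem for $\sigma=+1$

### 5.1 Local entropies

One might hope to restore the second law for $\sigma=+1$ by adding terms to (4) that vanish in equilibrium. To exclude this, it is enough to consider circularly symmetric vacuum solutions. We set $\Lambda=-1$.

**Definition:** A *local entropy* $\tilde{\mathcal S}$ assigns a coordinate-independent number to each symmetry circle. This number is a locally Lipschitz function of the metric and finitely many of its derivatives at the circle. It agrees with (4) on the horizon circles of non-extremal BTZ black holes, including their bifurcation circles.

The definition allows any correction that is polynomial in the curvature, the extrinsic curvatures and their derivatives and that vanishes on BTZ horizons.

As shown in appendix A, a circularly symmetric solution is described by a constant $J$ and three functions $\Phi=(X,\chi,\omega)$ of null coordinates $(u,\lambda)$. Here $r=\chi^2$, $X=s$, and $e^\omega$ is a conformal factor. These functions obey the wave equations (17), which have the form $\partial_u\partial_\lambda\Phi=V(\Phi)$, and the two constraints (18).

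The wave equations express all mixed derivatives through pure ones. At fixed $J$, a local entropy is therefore a locally Lipschitz function

$$
\tilde{\mathcal S}=\mathcal F(\Phi,Y_n,Z_n),\qquad Y_n=\partial_\lambda^n\Phi,\quad Z_n=\partial_u^n\Phi,\quad 1\le n\le N .
$$

As in [5, 8], we exploit its invariance under boosts of the two null coordinates:

$$
\mathcal F(\Phi,Y_n,Z_n)=\mathcal F(\Phi,t^{-n}Y_n,t^nZ_n)\qquad\text{for all } t>0 .
\tag{14}
$$

Setting $Z_n=0$ and letting $t\to\infty$ gives

$$
\mathcal F(\Phi,Y_n,0)=\mathcal F(\Phi,0,0).
\tag{15}
$$

### 5.2 A black hole that becomes exactly BTZ

We construct a solution from data on its horizon, a method used for a different purpose in [22]. Assume $\mu^2\ne1$.

Let $B_0$ be the BTZ black hole (20), which has $r_+=1$, $r_-=0$ and $J=1/\mu$. By (19), the BTZ black holes with the same $J$ lie on the curve

$$
r_+^2+r_-^2+2\mu\, r_+r_-=1 .
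$$

Along this curve, the horizon value of $X$ varies at $B_0$ as $dX=(1/\mu-\mu)\,dr_-\neq0$. For small $\delta>0$ there is therefore a BTZ black hole $B_\delta$ with the same $J$ and with horizon values

$$
\Phi_\delta=(1+\delta,\ 1+\eta,\ 0),\qquad \eta=O(\delta).
$$

Fix a smooth function $\psi\not\equiv0$ supported in $(1,2)$. Fix also a smooth function $\zeta$ that equals $1$ for $\lambda\le2$ and $0$ for $\lambda\ge3$. On $u=0$ we prescribe

$$
\omega=0,\qquad \chi=1+\varepsilon\psi+\eta\zeta,\qquad X(\lambda)=1+8\int_\lambda^\infty(\tilde\lambda-\lambda)\,(\partial_{\tilde\lambda}\chi)^2\,d\tilde\lambda .
$$

These data solve the $\lambda$-constraint and agree with $B_0$ for $\lambda\ge3$. We choose $\varepsilon>0$ such that

$$
X(0)-1=8\varepsilon^2\!\int\lambda\,(\partial_\lambda\psi)^2d\lambda+8\eta^2\!\int\lambda\,(\partial_\lambda\zeta)^2d\lambda=\delta .
$$

This is possible for small $\delta$ because $\eta^2=O(\delta^2)$, and it gives $\varepsilon=O(\delta^{1/2})$. On $\lambda=4$ we prescribe the data of $B_0$, which solve the $u$-constraint.

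On the rectangle $|u|\le\frac14$, $-1\le\lambda\le4$, the wave equations are equivalent to

$$
\Phi(u,\lambda)=\Phi(0,\lambda)+\Phi(u,4)-\Phi(0,4)+\int_0^u\!\!\int_4^\lambda V(\Phi).
$$

Cut off $V$ smoothly outside a neighbourhood of the values that $B_0$ takes on the rectangle. Picard iteration then gives a unique smooth solution on the whole rectangle. Gronwall's inequality, applied to this equation and its derivatives, shows that the solution differs from $B_0$ by $O(\delta^{1/2})$ in every $C^n$ norm. For small $\delta$ the cutoff is therefore never reached. The constraints propagate, so we have an exact vacuum solution of TMG.

By uniqueness, this solution coincides with $B_0$ for $\lambda\ge3$. We can thus attach the entire region $\lambda>3$ of $B_0$, including its conformal boundary at $uλ=-2$.

Every point with $u<0$ reaches that boundary along an outgoing light ray. No point with $u\ge0$ does, since $u$ cannot decrease along a future-directed causal curve. Hence $u=0$ is the event horizon. It is smooth, future complete and relaxing.

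### 5.3 The entropy of the initial cut

Let $\mathcal C_1$ and $\mathcal C_2$ be the horizon circles at $\lambda=0$ and $\lambda=4$. Near $\mathcal C_2$ the solution is $B_0$, so $\tilde{\mathcal S}[\mathcal C_2]=\sigma\pi/2G_N$.

At $\mathcal C_1$ we have $\Phi=\Phi_\delta$. The only non-zero pure $\lambda$-derivative there is

$$
\partial_\lambda X=-b,\qquad b=8\int(\partial_\lambda\chi)^2d\lambda .
$$

Since $\partial_\lambda\chi$ is supported in $\lambda\ge1$, we have $0<b\le\delta$. The pure $u$-derivatives of $B_0$ vanish at $\lambda=0$, so $Z_n=O(\delta^{1/2})$.

Let $Y^*$ denote the set of $\lambda$-derivatives with $\partial_\lambda X=-1$ and all other entries zero. It does not depend on $\delta$. We now use (14) with $t=b$, then the Lipschitz property near $(\Phi_0,Y^*,0)$, and finally (15):

$$
\tilde{\mathcal S}[\mathcal C_1]=\mathcal F(\Phi_\delta,Y^*,b^nZ_n)=\mathcal F(\Phi_\delta,Y^*,0)+O(\delta^{3/2})=\mathcal F(\Phi_\delta,0,0)+O(\delta^{3/2}).
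$$

The arguments $(\Phi_\delta,0,0)$ are those of the bifurcation circle of $B_\delta$, whose entropy is $\sigma\pi(1+\delta)/2G_N$. Consequently

$$
\tilde{\mathcal S}[\mathcal C_2]-\tilde{\mathcal S}[\mathcal C_1]=-\frac{\sigma\pi}{2G_N}\,\delta+O(\delta^{3/2}).
$$

The leading term is the same for every local entropy. This proves the following statement.

**Theorem 2.** *Let $\sigma=+1$, $\Lambda=-1$ and $\mu^2\ne1$. For every local entropy there is a smooth vacuum solution of TMG, exactly BTZ after a finite advanced time, on whose event horizon this entropy is strictly smaller on some later cut than on an earlier one.*

At the chiral points $\mu^2=1$, the constant $J$ fixes the BTZ entropy and $B_\delta$ does not exist. In that case we set $\eta=0$. The arguments $(\Phi_\delta,0,0)$ then belong to the local solution with constant data on both null axes. By uniqueness this solution depends only on $u\lambda$, so it has a bifurcate Killing horizon. Theorem 2 thus extends to $\mu^2=1$ if $\tilde{\mathcal S}$ is required to equal (4) on all bifurcation circles.

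There is no conflict with the effective field theory argument of [13]. Our solutions excite the massive graviton, which lies outside the regime of validity of that expansion.

## 6 Conclusion

The identity (8) gives TMG with $\sigma=-1$ an exact second law, for all values of $\mu$ and $\Lambda$ and without any symmetry. For $\sigma=+1$ no local entropy obeys such a law. The violation found in TMG in [4] is therefore a property of the theory with that sign, and a different local definition of entropy cannot remove it.

The sign that gives a second law also makes the entropy of the non-rotating BTZ black hole negative. The familiar conflict between positive graviton energy and positive black hole mass thus has an exact nonlinear counterpart.

Three limitations remain. Like [8, 9, 10, 13], Theorem 1 covers only the smooth part of a horizon, where no new generators enter. The solutions of Theorem 2 extend to infinity at late times, but at early times they have been constructed only near the horizon. Finally, the cancellation in (6) is special to the Cotton tensor, and we make no claim about new massive gravity.

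## Appendix A: Circularly Symmetric TMG

Write the metric as

$$
g=r^2\big[\gamma+(d\phi+A)^2\big],\qquad dA=f\,\mathrm{vol}_\gamma ,
$$

where $\gamma$ is a two-dimensional Lorentzian metric. The reduction of the Chern–Simons term on this ansatz was carried out in [23] (see also [24]). For $\Lambda=-1$ and a suitable orientation of $\gamma$, the TMG Lagrangian becomes, up to a constant factor and a total derivative, $\sqrt{-\gamma}\,\mathcal L$ with

$$
\mathcal L=rR_\gamma+\frac12rf^2+\frac{2(\nabla r)^2}{r}+2r^3+\frac1{2\mu}\big(fR_\gamma+f^3\big).
\tag{16}
$$

Since the symmetry group is compact, the critical points of (16) solve the full vacuum equations.

The equation for $A$ states that

$$
J=\frac{\partial\mathcal L}{\partial f}=rf+\frac{R_\gamma+3f^2}{2\mu}
$$

is constant. The field equations are then those of $\mathcal L-Jf$, with $f$ treated as an independent scalar. In terms of $X=r+f/2\mu$ and $\chi=\sqrt r$,

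$$
\mathcal L-Jf=XR_\gamma+8(\nabla\chi)^2+U(X,\chi),\qquad U=\frac12\chi^2f^2+\frac{f^3}{2\mu}-Jf+2\chi^6,
$$

where $f=2\mu(X-\chi^2)$.

In the gauge $\gamma=-2e^\omega du\,d\lambda$, the equations consist of the wave equations

$$
\partial_u\partial_\lambda X=-\tfrac12e^\omega U,\qquad 
\partial_u\partial_\lambda\chi=-\tfrac1{32}e^\omega\,\partial_\chi U,\qquad 
\partial_u\partial_\lambda\omega=-\tfrac12e^\omega\,\partial_XU
\tag{17}
$$

and the constraints

$$
\partial_\lambda^2X-\partial_\lambda\omega\,\partial_\lambda X-8(\partial_\lambda\chi)^2=0,\qquad 
\partial_u^2X-\partial_u\omega\,\partial_uX-8(\partial_u\chi)^2=0 .
\tag{18}
$$

By (17), the left-hand side of the first constraint is independent of $u$, and that of the second is independent of $\lambda$. Each constraint therefore needs to be imposed on one null line only.

The twist of a symmetry circle is $a=\pm f/2$. On a null line with $\omega=0$, the function $r$ is free data, and the first constraint reads $\partial_\lambda^2X=2(\partial_\lambda r)^2/r$. Comparison with (8) fixes the sign and shows that $X=s$. The entropy (4) of a symmetry circle is thus $\sigma\pi X/2G_N$.

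For the BTZ black hole, with $x=1/r$ and with the sign of $r_-$ recording the sense of rotation,

$$
\gamma=-F\,dt^2+\frac{dx^2}{F},\qquad F=(1-r_+^2x^2)(1-r_-^2x^2),\qquad f=2r_+r_-x .
$$

Using $R_\gamma=-d^2F/dx^2$, we find

$$
J=2r_+r_-+\frac{r_+^2+r_-^2}{\mu},\qquad X\big|_{r=r_+}=r_++\frac{r_-}{\mu}.
\tag{19}
$$

Up to normalization these are the known angular momentum and entropy [17]. In suitably normalized Kruskal coordinates, $\Phi$ depends only on $u\lambda$, and $\omega=0$ on both axes. For $r_+=1$ and $r_-=0$ the solution is

$$
X=\chi^2=\frac{2-u\lambda}{2+u\lambda},\qquad e^\omega=\frac{4}{(2-u\lambda)^2},\qquad |u\lambda|<2 .
\tag{20}
$$
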